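\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On the Hilbert function of monomial curves in four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert Function, Monomial Curve, Koszul Complex}
\subjclass[2020]{Primary 13D40; Secondary 13H10, 14H20, 20M14}

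\begin{abstract}
Let $R$ be the local ring of a monomial curve in four-space. It is an open question whether the Hilbert function of $R$ is non-decreasing, even when $R$ is a complete intersection. We read the first difference of this function as the Euler characteristic of a filtered Koszul complex carried by a plane grid, and we split the filtration into two filtrations whose sublevel sets have no bounded components. It follows that, for every such curve, the Hilbert function of the ideal generated by any three coordinates is non-decreasing. For the maximal ideal we prove monotonicity for all complete intersections with equations $z^c=t^N$, $x^{a_1}=t^{p_1}z^{q_1}$, $y^{a_2}=t^{p_2}z^{q_2}$, with no condition on the exponents. As an application, we answer the question for all complete intersection monomial curves in four-space outside one explicit infinite family, which remains open.
\end{abstract}

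\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field and let $S$ be the numerical semigroup generated by four positive integers $\omega_t,\omega_x,\omega_y,\omega_z$ with greatest common divisor one. The associated monomial curve has the local ring
\[
R=K[[t,x,y,z]]\subseteq K[[T]],\qquad t=T^{\omega_t},\ x=T^{\omega_x},\ y=T^{\omega_y},\ z=T^{\omega_z},
\]
with maximal ideal $\m$. The Hilbert function of an $\m$-primary ideal $\q$ is
\[
H_\q(n):=\ell(\q^n/\q^{n+1}),
\]
and we write $H_R=H_\m$. For monomial ideals these numbers do not depend on $K$, so we take $K$ infinite.

The function $H_R$ is non-decreasing when the tangent cone of $R$ is Cohen--Macaulay. In general it need not be. Herzog and Waldi \cite{HW} found a monomial curve of large embedding dimension whose Hilbert function decreases. Oneto, Strazzanti and Tamone \cite{OST} found Gorenstein examples, answering a question of Rossi. On the other hand, Elias \cite{E} proved monotonicity for equicharacteristic one-dimensional Cohen--Macaulay rings of embedding dimension three. Puthenpurakal \cite{P} proved it for every two-generated $\m$-primary ideal of a one-dimensional Cohen--Macaulay ring.

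For monomial curves the first undecided embedding dimension is four. Monotonicity is known there for multiplicity at most eight \cite{DDM}, for Gorenstein curves under arithmetic conditions \cite{AM,AKN}, and for nice gluings \cite{AMS}. Arslan, Mete and \c{S}ahin \cite{AMS} point out that it is unknown even for complete intersections, and Katsabekis \cite{K} verifies it for a family of these by computing standard bases.

Our first result holds for every monomial curve in four-space. It contains the monomial case of Elias' theorem, which is the case $\omega_z\in\langle\omega_t,\omega_x,\omega_y\rangle$. The four generators are not assumed to be ordered.

\begin{main}\label{thm:A}
For every $S$, the Hilbert function of $\q=(t,x,y)R$ is non-decreasing.
\end{main}

For the maximal ideal, the same method applies in large degrees as soon as one relation is linear in $z$.

\begin{main}\label{thm:B}
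Let $\omega_z$ be a minimal generator of $S$. Suppose that $z^c=\nu_0$ and $z\mu=\nu$ in $R$, where $\nu_0,\mu,\nu$ are monomials in $t,x,y$ with $\deg\nu_0>c$ and $\deg\nu>d:=1+\deg\mu$. Then $H_R(n)\geqslant H_R(n-1)$ for all $n\geqslant c+d-2$.
\end{main}

We turn to complete intersections with four minimal generators. By Delorme's theorem \cite{D} (see also the introduction of \cite{K}), after renaming the variables the defining equations have one of two forms. In type (A), one equation involves only $t,z$ and another involves only $x,y$. In type (B), the equations are
\begin{equation}\label{eq:B}
z^c=t^N,\qquad t^{p_1}z^{q_1}=x^{a_1},\qquad t^{p_2}x^kz^{q_2}=y^{a_2}.
\end{equation}
Exchanging $t$ and $z$ if necessary, and reducing the later equations by the earlier ones, we always assume
\[
0\leqslant q_1,q_2<c<N,\qquad 0\leqslant k<a_1 .
\]
Set $d_1=p_1+q_1$ and $d_2=p_2+k+q_2$.

\begin{main}\label{thm:C}
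Let $R$ be a complete intersection of type \textup{(B)}. If $k=0$ or $\min\{q_1,q_2\}\leqslant1$, then $H_R$ is non-decreasing. Moreover, a complete intersection monomial curve in four-space has a non-decreasing Hilbert function except possibly when it is of type \textup{(B)} with
\begin{equation}\label{eq:left}
k\geqslant1,\qquad q_1,q_2\geqslant2,\qquad d_1<a_1,\qquad d_2<a_2 .
\end{equation}
\end{main}

When two of the three equations have coprime initial forms, the conclusion is already a consequence of \cite[Theorem 3.3]{P}. The new case is the one where all three initial forms share a factor. We have not been able to treat the family \eqref{eq:left}. Thus the question of \cite{AMS} is reduced to this family and is not completely settled here.

The proofs use no standard bases. We start from the Koszul complex of two elements on the powers of an ideal, as used by Huckaba and Marley \cite{HM}. Unrolled along the lattice of relations, in the manner of Bayer and Sturmfels \cite{BS}, it becomes a filtration of the square grid in the plane. Holes in the sublevel sets contribute positively to the Euler characteristic, and bounded components contribute negatively. The essential step is to split this filtration into two filtrations without bounded components. The splitting comes from an extremal linear form on the lattice, similar to a calibration in Aubry--Mather theory, which we extend by McShane's formula \cite{M}.

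Section \ref{sec:grid} sets up the filtration of the grid. In Section \ref{sec:split} we split the degree function. Section \ref{sec:main} proves the basic inequality and Main Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:app} is devoted to Main Theorem \ref{thm:C}.

\section{Geometric Interpretation of the Hilbert Function}\label{sec:grid}

\subsection{Periodic Filtrations of the Plane Grid}
Consider the square grid with vertex set $\Z u_1\oplus\Z u_2$. For $I\subseteq\{1,2\}$ put $u_I=\sum_{i\in I}u_i$. For a vertex $\theta$, let $[I,\theta]$ be the cell of dimension $|I|$ with vertices $\theta-u_{I'}$, $I'\subseteq I$. Its facets are $[I\setminus i,\theta]$ and $[I\setminus i,\theta-u_i]$ for $i\in I$. Fix a subgroup $G$ of finite index in the vertex set.

\begin{defn}
A \emph{periodic filtration} is a real function $F$ on the cells such that $F(\tau)\leqslant F(\sigma)$ whenever $\tau$ is a face of $\sigma$, and such that for $\gamma\in G$ the difference $F(\sigma+\gamma)-F(\sigma)$ depends only on $\gamma$. We set
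\[
\Eu(F):=\sum_{\theta \bmod G}\ \sum_{I\subseteq\{1,2\}}(-1)^{|I|}F[I,\theta].
\]
\end{defn}

The inner sum is $G$-invariant, so $\Eu(F)$ is well defined.

\begin{lem}\label{lem:planar}
Let $F$ be a periodic filtration. Suppose that for each vertex $\theta$ and each $r>F(\theta)$, the component of $\theta$ in the subcomplex $\{F\leqslant r\}$ is infinite. Then $\Eu(F)\geqslant0$.
\end{lem}

\begin{proof}
Let $Q$ be the square with vertices $iu_1+ju_2$, $0\leqslant i,j\leqslant l$. Let $r_0$ and $r_1$ be the minimum and maximum of $F$ on $Q$. By periodicity, the values of $F$ on incident cells differ by a bounded amount. Hence $r_0,r_1=O(l)$. Group the cells $[I,\theta]$ of $Q$ according to $\theta$. The groups with $ij=0$ contribute $O(l)$ in total, so
\[
\frac{l^2}{[\Z u_1\oplus\Z u_2:G]}\Eu(F)+O(l)=\sum_{\sigma\subseteq Q}(-1)^{\dim\sigma}F(\sigma)=r_1-\int_{r_0}^{r_1}\chi(Q_r)\,dr,
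\]
where $Q_r=Q\cap\{F\leqslant r\}$.

Since $Q_r$ is planar, $\chi(Q_r)$ is at most its number of components. For all but finitely many $r$, every component meets $\partial Q$ by hypothesis. Orient the cycle $\partial Q$ and let $o(e)$ be the initial vertex of an edge $e$. The number of components of $Q_r\cap\partial Q$ is at most one more than the number of edges $e\subseteq\partial Q$ with $F(o(e))\leqslant r<F(e)$. Therefore the integral is at most
\[
r_1-r_0+\sum_{e\subseteq\partial Q}\bigl(F(e)-F(o(e))\bigr)=O(l).
\]
Dividing by $l^2$ and letting $l\to\infty$ proves the lemma.
\end{proof}

\subsection{The Filtration Associated to a Semigroup}\label{sub:M}

\begin{notation}
Give $\Z^4$ the basis $e_t,e_x,e_y,e_z$ and the coordinatewise order. Write $X\vee Y$ for the coordinatewise maximum and $X^+=X\vee0$. Let $\omega:\Z^4\to\Z$ send $e_t,\dots,e_z$ to $\omega_t,\dots,\omega_z$, and let $L=\ker\omega$. Fix $\varepsilon\in\{0,1\}$ and put
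\[
\deg X=X_t+X_x+X_y+\varepsilon X_z,\qquad \rho(X)=\deg X^+,
\]
\[
E_j=\{\omega(X):X\in\N^4,\ \deg X\geqslant j\}\qquad(j\in\Z).
\]
Fix positive integers $a_1,a_2$ such that
\[
L\subseteq\Lambda:=\Z e_t+\Z u_1+\Z u_2+\Z e_z,\qquad u_1=a_1e_x,\quad u_2=a_2e_y .
\]
The choice $a_1=a_2=1$ is always allowed. Finally, set
\[
\lambda(j)=\#\bigl((S\setminus E_j)\cap\omega(\Lambda)\bigr),\qquad \Delta_a\lambda(j)=\lambda(j)-\lambda(j-a).
\]
\end{notation}

If $a_1=a_2=1$, then $\lambda(j)=\ell(R/\q^j)$, where $\q=(t,x,y)$ for $\varepsilon=0$ and $\q=\m$ for $\varepsilon=1$. In that case
\begin{equation}\label{eq:diff}
\Delta_1\Delta_1\lambda(n)=H_\q(n-1)-H_\q(n-2).
\end{equation}

Fix integers $n$ and $\zeta$, and let $\Lambda_\zeta=\{Z\in\Lambda:Z_z=\zeta\}$. We identify a vertex $\theta$ of the grid with the line $\theta+\zeta e_z+\Z e_t$ in $\Lambda_\zeta$. The group $G=\{p\in L:p_z=0\}$ acts on these lines as a subgroup of finite index in $\Z u_1\oplus\Z u_2$. Define
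\begin{equation}\label{eq:M}
M[I,\theta]:=\min\{\deg Z-n: Z\in\theta,\ \omega(Z-u_I)\in E_{n-\deg u_I}\}.
\end{equation}
The condition on $Z$ says that $Z\geqslant p+u_I$ and $\deg(Z-p)\geqslant n$ for some $p\in L$. If $Z$ satisfies it for $[I,\theta]$ and $i\in I$, then $Z$ and $Z-u_i+a_ie_t$ satisfy it for the two corresponding facets. Thus $M$ is a periodic filtration. It encodes the Koszul complex of $x^{a_1}-t^{a_1}$ and $y^{a_2}-t^{a_2}$ on the ideals spanned by the $E_j$.

\begin{lem}\label{lem:euler}
If $\Eu(M)\geqslant0$ for every $\zeta$, then $\Delta_{a_1}\Delta_{a_2}\lambda(n)\geqslant0$.
\end{lem}

\begin{proof}
Put $\lambda_\zeta(j)=\#((S\setminus E_j)\cap\omega(\Lambda_\zeta))$. The group $\omega(\Lambda)$ is a finite disjoint union of cosets $\omega(\Lambda_\zeta)$. So it suffices to show that $\Eu(M)=\Delta_{a_1}\Delta_{a_2}\lambda_\zeta(n)$.

The lines modulo $G$ correspond under $\omega$ to the residue classes modulo $\omega_t$ in $\omega(\Lambda_\zeta)$. Let $m_j(\theta)$ be the least element of $E_j$ in the class of $\theta$. Since $E_j+\omega_t\subseteq E_j\subseteq S$, the sum $\sum_{\theta\bmod G}m_j(\theta)$ equals $\omega_t\lambda_\zeta(j)$ plus a constant independent of $j$. On the line $\theta$, the function $\omega(Z)-\omega_t(\deg Z-n)$ has a constant value $\eta(\theta)$. Hence
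\[
\omega_tM[I,\theta]=m_{n-\deg u_I}(\theta-u_I)+\omega(u_I)-\eta(\theta).
\]
The last two terms cancel in the alternating sum over $I$. Summing over $\theta$ gives the formula.
\end{proof}

\section{Splitting of the Degree Function}\label{sec:split}

In this section $b_0\geqslant0$ is an integer with $s:=n-\varepsilon b_0\geqslant0$.

\subsection{Extremal Linear Forms}
For $p\in L$ define
\[
\kappa(p):=\max\{0,\ \deg p,\ \rho(p)-s\}.
\]
From $\rho(p)-\rho(-p)=\deg p$ we get $\kappa(p)-\kappa(-p)=\deg p$.

\begin{defn}
A homomorphism $\varphi:L\to\R$ is \emph{admissible} if $\varphi\leqslant\kappa$. A nonzero $p\in L$ is \emph{tight} for $\varphi$ if $\varphi(p)=\kappa(p)$. An admissible $\varphi$ is \emph{extremal} if some nonzero $\xi\in L$ with $\xi_z=0$ is a positive real combination of tight vectors.
\end{defn}

In particular, an extremal form has a tight vector $p$ with $p_z\geqslant0$.

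\begin{lem}\label{lem:extremal}
There are extremal forms $\varphi,\psi$ with $\varphi+\psi=\deg$ on $L$.
\end{lem}

\begin{proof}
The admissible forms make up a bounded set $\Pi$ containing $0$. We first show that finitely many of the inequalities $\varphi(p)\leqslant\kappa(p)$ define $\Pi$. Write $\kappa(p)=\rho(p)-\mu(p)$, where
\[
\mu(p)=\min\{s,\rho(p),\rho(-p)\}\in\{0,\dots,s\}.
\]
For each closed orthant and each value of $\mu$, take the nonzero vectors of $L$ in that orthant with that value. By Dickson's lemma, only finitely many of them are minimal with respect to the absolute values of the coordinates. Let $B$ be the finite set of all these minimal vectors.

Every nonzero $p\in L$ is a sum $p'+p''$, with $p'\in B$, $p''\in L$, $\mu(p')=\mu(p)$, and $p',p''$ in one orthant. As $\rho$ is additive on an orthant,
\[
\kappa(p)=\kappa(p')+\rho(p'')\geqslant\kappa(p')+\kappa(p'').
\]
By induction on the $\ell^1$-norm of $p$, the inequalities indexed by $B$ imply all the others.

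Let $\xi=\omega_xe_t-\omega_te_x$, and choose $\varphi\in\Pi$ maximizing $\varphi(\xi)$. By linear programming duality, $\xi$ is a positive combination of tight vectors from $B$. Put $\psi=\deg-\varphi$. Then $\kappa(-p)-\psi(-p)=\kappa(p)-\varphi(p)$. So $\psi$ is admissible, and its tight vectors are the negatives of those of $\varphi$. The vector $-\xi$ shows that $\psi$ is extremal.
\end{proof}

\subsection{Extension to $\Z^4$}
We fix $\varphi,\psi$ as in Lemma \ref{lem:extremal}.

\begin{lem}\label{lem:Phi}
There are non-decreasing functions $\Phi,\Psi:\Z^4\to\R$ with $\Phi+\Psi=\deg-n$ and the following properties.
\begin{enumerate}
\item[(a)] $\Phi(Z+p)=\Phi(Z)+\varphi(p)$ and $\Psi(Z+p)=\Psi(Z)+\psi(p)$ for $p\in L$.
\item[(b)] If $Z\geqslant b_0e_z$ and $\deg Z\geqslant n$, then $\Phi(Z),\Psi(Z)\geqslant0$.
\item[(c)] If $Z\geqslant0$, then $\Phi(Z),\Psi(Z)\leqslant\max\{0,\deg(Z\vee b_0e_z)-n\}$.
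\end{enumerate}
\end{lem}

\begin{proof}
Put
\begin{align*}
D(Z)&=\max\{0,\ \deg Z-n,\ \rho(Z-b_0e_z)-s\},\\
\Phi(Z)&=\inf_{p\in L}\bigl(D(Z+p)-\varphi(p)\bigr).
\end{align*}
Let $C=\{Z\geqslant b_0e_z:\deg Z=n\}$, which is nonempty. For $Z\in C$ we have $D(Z)=0$ and $D(Z+p)\geqslant\kappa(p)\geqslant\varphi(p)$. Thus $\Phi=0$ on $C$.

For $Z\leqslant Z'$ we have $0\leqslant D(Z')-D(Z)\leqslant\deg(Z'-Z)$. Hence $\Phi$ is finite everywhere and satisfies the same inequalities. So $\Phi$ and $\Psi:=\deg-n-\Phi$ are non-decreasing and vanish on $C$. Property (a) is clear.

A point $Z$ as in (b) lies above a point of $C$, which proves (b). For (c), let $Z'=Z\vee b_0e_z$. If $\deg Z'\leqslant n$, then $Z'$ lies below a point of $C$. Otherwise $\Phi(Z')$ and $\Psi(Z')$ are non-negative by (b), and their sum is $\deg Z'-n$.
\end{proof}

From now on we use only the statements of Lemmas \ref{lem:extremal} and \ref{lem:Phi}, which are symmetric in $(\varphi,\Phi)$ and $(\psi,\Psi)$.

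\section{Main Results}\label{sec:main}

\subsection{The Basic Inequality}
For $\varepsilon=1$ we consider the following condition.
\begin{enumerate}
\item[$(*)$] There are non-proportional vectors $f_0,f\in L$ of negative degree such that $f_0^+=ce_z$, the $z$-coordinate $q$ of $f$ satisfies $1\leqslant q\leqslant c$, and $\rho(f)+c-1\leqslant n$.
\end{enumerate}
Under $(*)$, we call a nonzero $e\in L$ \emph{short} if $\deg e\leqslant0$ and $\rho(e)+q-1\leqslant n$. Both $f$ and $f_0$ are short, because $c\geqslant q$ and $\rho(f)\geqslant q$.

\begin{thm}\label{thm:basic}
We have $\Delta_{a_1}\Delta_{a_2}\lambda(n)\geqslant0$ in each of the following cases.
\begin{enumerate}
\item[(I)] $\varepsilon=0$, $a_1=a_2=1$ and $n\geqslant0$.
\item[(II)] $\varepsilon=1$, $a_1=a_2=1$, and $(*)$ holds with $q=1$.
\item[(III)] $\varepsilon=1$, $(*)$ holds, and there are short vectors $f_1,f_2$ with $f_i+u_i\geqslant qe_z$ for $i=1,2$.
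\end{enumerate}
\end{thm}

\begin{notation}
In case (I), put $b_0=0$, $c=\omega_t$ and $f_0=\omega_te_z-\omega_ze_t$. In cases (II) and (III), put
\[
b=\min\{(e^+)_z: e\text{ is short}\}\leqslant q,\qquad b_0=\max\{b-1,0\}.
\]
Choose $\varphi,\psi,\Phi,\Psi$ as in Section \ref{sec:split} for this $b_0$.
\end{notation}

Note that $b_0=0$ in case (II). In cases (II) and (III) we have $b_0\leqslant q-1$, so $\kappa$ vanishes on short vectors. In case (I) it vanishes on $f_0$. Thus
\begin{equation}\label{eq:neg}
\varphi(e)\leqslant0\quad\text{and}\quad\psi(e)\leqslant0\qquad\text{if $e=f_0$ or $e$ is short.}
\end{equation}

\subsection{Splitting of the Filtration}
Fix $\zeta$ as in Section \ref{sub:M}.

\begin{defn}
A \emph{sheet} is a vector $p\in L$ whose \emph{row} $g(p):=\zeta-p_z$ is non-negative. Its \emph{corner} is $\hat p:=p+g(p)e_z\in\Lambda_\zeta$, and $\theta_p$ is the line through $\hat p$. The sheet \emph{covers} the cell $[I,\theta]$ if $\theta\geqslant\theta_p+u_I$.

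For $\theta\geqslant\theta_p$, let $Z_p(\theta)$ be the lowest point $Z$ of the line $\theta$ with $Z\geqslant p$ and $\deg(Z-p)\geqslant n$. Put $Y=Z_p(\theta)-p$ and $j=\deg Y-n$, and define
\[
P_p(\theta):=\varphi(p)+[\Phi(Y)]_0^{j},\qquad P'_p(\theta):=\psi(p)+[\Psi(Y)]_0^{j},
\]
where $[r]_0^j$ is the point of the interval $[0,j]$ nearest to $r$.
\end{defn}

Since $\Phi(Y)+\Psi(Y)=j$, we have
\begin{equation}\label{eq:sum}
P_p(\theta)+P'_p(\theta)=\deg Z_p(\theta)-n .
\end{equation}
If $j=0$, then $P_p(\theta)=\varphi(p)$. If $j>0$, then $Z_p(\theta)$ has $t$-coordinate $p_t$. It follows that $P_p$ is non-decreasing in $\theta$, and that
\begin{equation}\label{eq:upper}
P_p(\theta)\leqslant\max\{\varphi(p),\Phi(Z)\}\qquad\text{for every $Z\in\theta$ with $Z\geqslant p$.}
\end{equation}

Define
\[
F[I,\theta]:=\inf_pP_p(\theta),\qquad F'[I,\theta]:=\inf_pP'_p(\theta),
\]
where $p$ runs over the sheets covering $[I,\theta]$. These numbers are finite. Indeed, Lemma \ref{lem:Phi}(c) gives $P_p(\theta)\geqslant\Phi(Z_p(\theta))-b_0$, and the points $Z_p(\theta)$ are bounded below on $\theta$ because $\omega(Z_p(\theta))\geqslant0$. A sheet covering a cell also covers its faces. Hence $F$ and $F'$ are periodic filtrations.

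By \eqref{eq:M}, $M[I,\theta]$ is the minimum of $\deg Z_p(\theta)-n$ over the same sheets. So \eqref{eq:sum} gives $F+F'\leqslant M$.

\begin{prop}\label{prop:split}
We have $F+F'=M$ on all edges and squares. Consequently $\Eu(M)\geqslant\Eu(F)+\Eu(F')$.
\end{prop}

\begin{proof}
Let $v\neq w$ be sheets covering $[I,\theta]$, let $i\in I$, and let $Z$ be the higher of $Z_v(\theta)$ and $Z_w(\theta)$. We claim that
\begin{equation}\label{eq:dom}
\Phi(Y)\geqslant0\quad\text{and}\quad\Psi(Y)\geqslant0\qquad\text{for $Y=Z-v$ and $Y=Z-w$.}
\end{equation}
Both vectors satisfy $Y\geqslant u_i$ and $\deg Y\geqslant n$. If $b_0=0$, the claim is Lemma \ref{lem:Phi}(b). This covers cases (I) and (II).

In case (III), we may assume by symmetry that $e=v-w$ has $\deg e\leqslant0$. Note that $Z-w\geqslant e^++u_i$.

Suppose that $e$ is short. Then $Z-w\geqslant be_z$, so \eqref{eq:dom} holds for $Z-w$ by Lemma \ref{lem:Phi}(b). It then holds for $Z-v=(Z-w)-e$ by \eqref{eq:neg}.

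Suppose that $e$ is not short. Then
\[
\deg(Z-v)\geqslant\deg(Z-w)\geqslant\rho(e)+a_i>n-q+a_i .
\]
For both choices of $Y$ we obtain $Y+f_i\geqslant(Y-u_i)+qe_z$. Hence $Y+f_i\geqslant b_0e_z$ and $\deg(Y+f_i)\geqslant n$. Therefore $\Phi(Y)=\Phi(Y+f_i)-\varphi(f_i)\geqslant0$, and likewise for $\Psi$. This proves \eqref{eq:dom}.

Now choose the covering sheet $v$ with $Z_v(\theta)$ lowest. For any other covering sheet $w$, put $Z=Z_w(\theta)$. By \eqref{eq:dom},
\[
P_w(\theta)=\Phi(Z)\geqslant\varphi(v),
\]
so $P_v(\theta)\leqslant P_w(\theta)$ by \eqref{eq:upper}. Thus $F[I,\theta]=P_v(\theta)$, and similarly $F'[I,\theta]=P'_v(\theta)$. By \eqref{eq:sum}, their sum is $M[I,\theta]$. The last assertion follows since $M\geqslant F+F'$ on the vertices, which carry a positive sign in $\Eu$.
\end{proof}

\subsection{Components of the Sublevel Sets}
For a sheet $p$ put $\pi(p):=P_p(\theta_p)$. We have
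\begin{equation}\label{eq:pi}
\pi(p)=\max\{\varphi(p),\Phi(\hat p)\}.
\end{equation}
Indeed, if $\varepsilon g(p)\leqslant n$, then $\pi(p)=\varphi(p)\geqslant\Phi(\hat p)$ by Lemma \ref{lem:Phi}(c). Otherwise $Z_p(\theta_p)=\hat p$, and $\pi(p)=\Phi(\hat p)\geqslant\varphi(p)$ by Lemma \ref{lem:Phi}(b).

\begin{notation}
For sheets $v,w$ we write $v\to w$ if $\varphi(w)\leqslant\pi(v)$ and $\Phi(\hat v\vee\hat w)\leqslant\pi(v)$.
\end{notation}

Suppose that $v\to w$, and let $\theta$ be the line through $\hat v\vee\hat w$. By \eqref{eq:upper}, both $P_v(\theta)$ and $P_w(\theta)$ are at most $\pi(v)$. Since $P_v$ and $P_w$ are non-decreasing, we get $\pi(w)\leqslant\pi(v)$. For the same reason, increasing paths from $\theta_v$ and $\theta_w$ to $\theta$ lie in $\{F\leqslant\pi(v)\}$. So $\theta_v$ and $\theta_w$ belong to one component of this subcomplex.

\begin{lem}\label{lem:moves}
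Let $v$ be a sheet.
\begin{enumerate}
\item If $g(v)\geqslant c$, then $v\to v+f_0$.
\item Let $p$ be tight for $\varphi$, with $p_z\geqslant0$. If $\varepsilon=0$ or $g(v)\leqslant b_0$, then $v\to v-p$.
\item Let $\varepsilon=1$ and $g(v)\geqslant b_0$. Let $v+e$ be a sheet with $\varphi(e)\leqslant0$ and
\[
\rho(e)+\min\{g(v),g(v+e)\}\leqslant n .
\]
Then $v\to v+e$. If $\varphi(e)=0$, then also $v+e\to v$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part let $w$ be the second sheet, and put $J=\hat v\vee\hat w$.

(1) Here $J=\hat v$ and $\varphi(w)\leqslant\varphi(v)$, so \eqref{eq:pi} applies.

(2) We have $\varphi(w)=\varphi(v)-\kappa(p)\leqslant\varphi(v)$ and $J-w=p^++g(v)e_z$. By Lemma \ref{lem:Phi}(c),
\[
\Phi(J-w)\leqslant\max\{0,\rho(p)-s\}\leqslant\kappa(p).
\]
Hence $\Phi(J)\leqslant\varphi(v)$.

(3) The vector $J-v=e^++\min\{g(v),g(w)\}e_z$ has degree at most $n$ and $z$-coordinate $g(v)\geqslant b_0$. By Lemma \ref{lem:Phi}(c), $\Phi(J)\leqslant\varphi(v)$. Both assertions follow.
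\end{proof}

\begin{prop}\label{prop:infinite}
The filtrations $F$ and $F'$ satisfy the hypothesis of Lemma \ref{lem:planar}.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $F$. Let $r>F(\theta)$. Some sheet $v_0$ has $P_{v_0}(\theta)\leqslant r$. Then $\pi(v_0)\leqslant r$, and $\theta$ is joined to $\theta_{v_0}$ in $\{F\leqslant r\}$. A sheet $p$ is determined by $g(p)$ and $\theta_p$, because $L$ contains no nonzero multiple of $e_t$. So it is enough to find a chain $v_0\to v_1\to\cdots$ with bounded rows that contains infinitely many different sheets.

\emph{Case} (I). We first find a tight $p$ with $p_z\geqslant0$ that is not proportional to $f_0$. Take any tight vector with non-negative $z$-coordinate. If it is proportional to $f_0$, it is a positive multiple of $f_0$, so $\kappa$ vanishes on it and $\varphi(f_0)=0$. In that event take a tight $p'$ not proportional to $f_0$, which exists because $\xi$ is not proportional to $f_0$. For $j\geqslant0$ we have
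\[
\kappa(p'+jf_0)\leqslant\kappa(p')=\varphi(p'+jf_0),
\]
so $p=p'+jf_0$ has the required properties for large $j$.

Now add $f_0$ when the row is at least $c$, and subtract $p$ otherwise. These steps are allowed by Lemma \ref{lem:moves}, and the rows stay bounded. No sheet is repeated, since $p$ and $f_0$ are independent.

\emph{Cases} (II) \emph{and} (III). Fix a short vector $e$ with $(e^+)_z=b$. By Lemma \ref{lem:moves}, $(*)$ and \eqref{eq:neg}, the following steps are allowed from a sheet of row $g$:
\begin{equation}\label{eq:steps}
\text{add } f_0\text{ if }g\geqslant c;\qquad \text{add } f\text{ if }q\leqslant g<c;\qquad \text{add } e\text{ if }b\leqslant g<q .
\end{equation}

Suppose that $b=0$. Then \eqref{eq:steps} defines an infinite chain with bounded rows. Since $\deg f_0,\deg f<0$ and $\deg e\leqslant0$, a closed part of the chain could use only $e$. This is impossible as $e\neq0$.

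Suppose that $b\geqslant1$ and that $\varphi(f_0),\varphi(f),\varphi(e)$ are all negative. Take a tight $p$ with $p_z\geqslant0$, and complete \eqref{eq:steps} by subtracting $p$ when $g\leqslant b-1=b_0$. The rows stay bounded. Along this chain $\varphi$ never increases, and it drops at each step from \eqref{eq:steps}. A closed part could use only $-p$, which is again impossible.

In the remaining case $b\geqslant1$, and we put
\[
(h,h')=\begin{cases}
(f,f_0)&\text{if }\varphi(f)=0,\\
(f_0,f)&\text{if }\varphi(f)<0=\varphi(f_0),\\
(e,f)&\text{if }\varphi(f),\varphi(f_0)<0=\varphi(e).
\end{cases}
\]
The vectors $h,h'$ are independent, $\varphi(h)=0$, and $h_z,h'_z\geqslant b$. Moreover,
\[
\rho(h)+h'_z-1\leqslant n,\qquad \rho(h')+h_z-1\leqslant n .
\]
Use \eqref{eq:steps} to reach a row $g<q\leqslant h_z+h'_z$. From there on, subtract $h$ if $g<h'_z$ and add $h'$ otherwise. The rows remain in $[0,h_z+h'_z)$. By the two displayed inequalities, every step is allowed by Lemma \ref{lem:moves}(3). No sheet is repeated in this part of the chain, since $h$ and $h'$ are independent.
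\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Proposition \ref{prop:infinite} and Lemma \ref{lem:planar} give $\Eu(F)\geqslant0$ and $\Eu(F')\geqslant0$. By Proposition \ref{prop:split}, $\Eu(M)\geqslant0$ for every $\zeta$. Now apply Lemma \ref{lem:euler}.
\end{proof}

\subsection{Proof of Main Theorems \ref{thm:A} and \ref{thm:B}}
Main Theorem \ref{thm:A} is case (I) of Theorem \ref{thm:basic} combined with \eqref{eq:diff}.

For Main Theorem \ref{thm:B}, let $f_0$ and $f$ be the exponent vectors of $z^c/\nu_0$ and $z\mu/\nu$. They have negative degree, and $\rho(f)\leqslant d$. They are not proportional, since otherwise $f^+=e_z$ and $\omega_z$ would not be a minimal generator. If $n\geqslant c+d-2$, then $(*)$ holds with $q=1$ and with $n+1$ in place of $n$. Case (II) and \eqref{eq:diff} give $H_R(n)\geqslant H_R(n-1)$. \qed

\section{Applications: Complete Intersections in Four-Space}\label{sec:app}

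\subsection{Hypersurface Sections}
Theorem \ref{thm:basic} requires $n$ to be large when $\varepsilon=1$. The small degrees are handled by the next lemma. For a local ring $(A,\n)$, write $\lambda_A(j)=\ell(A/\n^j)$, where $\n^j=A$ for $j\leqslant0$.

\begin{lem}\label{lem:section}
Let $(A,\n)$ be a Noetherian local ring, $\alpha\in\n^d$ and $l_1,l_2\in\n$. Suppose that the class of $l_1$ in $\n/\n^2$ is a non-zerodivisor on $\gr A$. Then
\[
\Delta_1^2\lambda_{A/(\alpha)}(n)\geqslant\Delta_1^2\lambda_A(n)-\ell\bigl(A/((l_1,l_2)+\n^{n-d})\bigr).
\]
\end{lem}

\begin{proof}
Put $N_j=\n^j:\alpha$, so that $\lambda_{A/(\alpha)}(j)=\lambda_A(j)-\ell(A/N_j)$. The first map in the Koszul complex
\[
0\to A/N_{n-2}\to(A/N_{n-1})^2\to A/N_n\to0
\]
of $l_1,l_2$ is injective, by the hypothesis on $l_1$. So the alternating sum of the lengths is at most $\ell(A/((l_1,l_2)+N_n))$. Finally, $N_n\supseteq\n^{n-d}$.
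\end{proof}

The following consequence is a case of \cite[Theorem 3.3]{P}.

\begin{cor}\label{cor:strict}
Let $A$ be a two-dimensional local ring with infinite residue field such that $\gr A$ is Cohen--Macaulay, and let $\alpha\in\n$ be a non-zerodivisor. Then $A/(\alpha)$ has a non-decreasing Hilbert function.
\end{cor}

\begin{proof}
Choose $l_1,l_2$ whose classes in $\n/\n^2$ form a regular sequence on $\gr A$. Then $\Delta_1^2\lambda_A(n)=\ell(A/((l_1,l_2)+\n^n))$, and Lemma \ref{lem:section} applies.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:C}}
If two of the three equations have coprime initial forms, they define a ring $A$ as in Corollary \ref{cor:strict}, and $H_R$ is non-decreasing. This happens in type (A). It also happens in type (B) if $q_i=0$ or $a_i\leqslant d_i$ for some $i$, because the initial form of that equation is then prime to $z^c$. So we may assume that $R$ is given by \eqref{eq:B} with
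\[
q:=\min\{q_1,q_2\}\geqslant1,\qquad d_1<a_1,\qquad d_2<a_2,
\]
and that $k=0$ or $q=1$. We must show that $\Delta_1^2\lambda_R(n)\geqslant0$ for all $n$.

\subsubsection{Case $n\leqslant c+p_1+d_2$}
Let $R'$ be the complete intersection in the variables $t,x,z$ defined by the first two equations, with maximal ideal $\m'$. Its Hilbert function is non-decreasing by Corollary \ref{cor:strict}. The initial forms $z^c$ and $t^{p_1}z^{q_1}$ have no syzygy of degree less than $c+p_1$. Hence they generate the ideal of initial forms in these degrees. So multiplication by $x$ from $\gr_{j-1}R'$ to $\gr_jR'$ is injective for $j<c+p_1$. With $r=n-d_2\leqslant c+p_1$, we obtain
\[
\ell\bigl(R'/((x)+\m'^r)\bigr)\leqslant\sum_{j<r}\dim(\gr R'/x\gr R')_j=H_{R'}(r-1).
\]
Apply Lemma \ref{lem:section} to $A=R'[[y]]$, with $l_1=y$, $l_2=x$, and $\alpha$ the third equation. This gives
\[
\Delta_1^2\lambda_R(n)\geqslant H_{R'}(n-1)-H_{R'}(r-1)\geqslant0 .
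\]

\subsubsection{Case $n>c+p_1+d_2$}
Take $\varepsilon=1$. The lattice $L$ is generated by
\[
f_0=ce_z-Ne_t,\quad f_1=p_1e_t+q_1e_z-a_1e_x,\quad f_2=p_2e_t+ke_x+q_2e_z-a_2e_y,
\]
and all three vectors have negative degree. Let $f=f_i$, where $q_i=q$. Then $\rho(f)\leqslant p_1+d_2<n-c$, so $(*)$ holds. If $q=1$, case (II) of Theorem \ref{thm:basic} finishes the proof.

Let $k=0$. Then $L\subseteq\Lambda$ for the exponents $a_1,a_2$ of \eqref{eq:B}, and $f_i+u_i\geqslant qe_z$. The vectors $f_1,f_2$ are short, because
\[
\rho(f_1)+q\leqslant p_1+c+d_2<n,\qquad \rho(f_2)+q\leqslant d_2+c<n .
\]
So case (III) of Theorem \ref{thm:basic} gives $\Delta_{a_1}\Delta_{a_2}\lambda(n)\geqslant0$.

Since $L\subseteq\Lambda$, all factorizations of an element of $S$ have the same $x$-exponent modulo $a_1$, say $i$, and the same $y$-exponent modulo $a_2$, say $j$, where $0\leqslant i<a_1$ and $0\leqslant j<a_2$. Subtracting $ie_x+je_y$ identifies them with the factorizations of an element of $S\cap\omega(\Lambda)$. Therefore
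\[
\lambda_R(m)=\sum_{i=0}^{a_1-1}\sum_{j=0}^{a_2-1}\lambda(m-i-j)\qquad\text{for all }m\in\Z,
\]
and so $\Delta_1^2\lambda_R(n)=\Delta_{a_1}\Delta_{a_2}\lambda(n)\geqslant0$. This completes the proof. \qed

\begin{example}
For $(\omega_t,\omega_x,\omega_y,\omega_z)=(120,108,95,150)$, the curve is the complete intersection
\[
z^4=t^5,\qquad t^2z^2=x^5,\qquad tz^3=y^6 .
\]
The three initial forms are linearly independent quartics divisible by $z^2$. Hence no minimal system of equations contains two with coprime initial forms. The Hilbert function is non-decreasing by the case $k=0$ of Main Theorem \ref{thm:C}.
\end{example}

\end{document}
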